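\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
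\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A rigidity theorem for Beurling generalized integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for Beurling systems of positive density with boundedly many integers in each unit interval. Either the generalized integers satisfy Kronecker's approximation theorem, or almost all generalized primes are rational primes. The second alternative also holds if only finitely many different gaps occur. This proves Beurling's uniqueness conjecture for remainders $|N(x)-x-b|\le c<1$. It also settles Lagarias's problem on Delone systems for sets of finite type and for sets that are not Bohr dense. We further show that every bounded remainder forces algebraic relations among the primes.
\end{abstract}

\maketitle

\section{Introduction}

A Beurling system is an unbounded sequence $\cP$ of real numbers $1<p_1\le p_2\le\dots$, the generalized primes. Their products, listed with multiplicity, form the sequence $\cN$ of generalized integers $1=n_0<n_1\le n_2\le\dots$. We write $\pi(x)$ and $N(x)$ for the two counting functions. The subject starts with the following result \cite{beurling}.

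\begin{theorem}
If $N(x)=ax+O(x/\log^{\gamma}x)$ for some $a>0$ and $\gamma>3/2$, then $\pi(x)\sim x/\log x$.
\end{theorem}

A smaller remainder for $N$ gives better boundary behavior of the zeta function, which a quantified Wiener-Ikehara theorem converts into a remainder for $\pi$. We refer to Debruyne \cite{debruyne} for a very general Tauberian theorem of this kind and for the literature. None of the customary hypotheses on $N$ comes close to singling out the set $\bP$ of rational primes. For instance, the remainder $O(x^\theta)$ with $\theta>1/2$ is compatible with de la Vall\'ee Poussin's error term being best possible \cite{dmv}. How regular must the integers be before this freedom disappears? The question has been posed in two ways.

Beurling conjectured that $N(x)=x+o(\log x)$ implies $\cP=\bP$, see \cite[p.~103]{erdos}. Olofsson \cite{olofsson} showed that a small multiple of $\log x$ does not suffice. Pavlenkov \cite{pavlenkov} recently disproved the conjecture, by replacing a sparse set of primes with their square roots, and proposed a revised version with a smaller power of $\log x$. Even the case of a bounded remainder is open.

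Lagarias \cite{lagarias} considered systems with the \emph{Delone property}, meaning that $r\le n_{j+1}-n_j\le R$ for some $r,R>0$. He classified those contained in $\Z$ and asked whether there are others. Ruzsa \cite{ruzsa} conjectured that there are none, and proved this for systems that contain almost all rational primes.

The results of Lagarias and Ruzsa assume that most generalized primes are integers. Hilberdink \cite{hilberdink} obtained rigidity under the assumption that $N(x)-ax$ is exactly periodic. In this paper the primes are arbitrary real numbers and no periodicity is assumed. The following is a sample of our results.

\begin{theorem}\label{th:sample}
Suppose that, for some $a>0$ and $b\in\R$,
\begin{equation}\label{eq:threshold}
\limsup_{x\to\infty}|N(x)-ax-b|<1 .
\end{equation}
Then $\cP$ is obtained from $\bP$ by deleting finitely many primes. In particular, $\cP=\bP$ if $a=1$.
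\end{theorem}

For the ordinary integers and $b=-1/2$, the left side of \eqref{eq:threshold} equals $1/2$. The first assertion of the theorem fails if $<$ is replaced by $\le$, see Example \ref{ex}.

Theorem \ref{th:sample} follows from our main result, Theorem \ref{th:main}. Roughly speaking, it says that a single congruence restriction on $\cN$, to any real moduli, already forces almost all generalized primes to be rational primes. The same conclusion holds if $n_{j+1}-n_j$ takes finitely many values. We deduce that Lagarias's question has a negative answer in both cases, and we classify all systems with bounded remainder that obey a congruence restriction. A second result, Theorem \ref{th:dep}, needs no such restriction: if $N(x)=ax+O(1)$, then every algebraically independent set of generalized primes has a convergent sum of reciprocals.

We do not settle either problem in full. Remark \ref{rem:open} describes what remains.

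The proof of the main theorem has two stages. We first show that every generalized prime has a power that is a Pisot or Salem number in one fixed field. We then use a Hecke character to show that this field is $\Q$. The first stage is related to the results of Meyer \cite{meyer} and Lagarias \cite{lagarias2} on inflation symmetries of quasicrystals. In it we count sums of dilates, following an idea of Konyagin and {\L}aba \cite{kl}; sharp results on such sums are due to Conlon and Lim \cite{cl}. Theorem \ref{th:dep} is proved by an entropy count. It starts from the observation, known in statistical mechanics \cite{agl}, that a point set with bounded fluctuations determines a phase.

Section \ref{sec:statement} contains the hypotheses and the two theorems, which are proved in Sections \ref{sec:proof} and \ref{sec:dep}. The applications, including Theorem \ref{th:sample}, are in Section \ref{sec:cor}.

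We write $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$, and $\|x\|$ is the distance from $x$ to $\Z$. Implicit constants may depend on the system. For sets of reals, $jA$ is the $j$-fold sumset and $\lambda\cdot A=\{\lambda x:x\in A\}$. A set of numbers greater than $1$ is \emph{thin} if the sum of its reciprocals converges. We use the same word for sets of prime ideals, with the norm $\Nm\fp$ as the size.

\section{Statement of the main theorem}\label{sec:statement}

\subsection{Preliminaries}

Throughout, we assume that
\begin{equation}\label{eq:D}
N(x)\gg x\quad\text{and}\quad N(x+1)-N(x)\ll1,\qquad x\ge1 .
\end{equation}
Delone systems and systems with bounded remainder satisfy \eqref{eq:D}. If two different formal products $n,n'$ had the same value, then so would the $k+1$ products $n^j(n')^{k-j}$, for every $k$. Hence \eqref{eq:D} implies that the primes are multiplicatively independent, and we may treat $\cP$ and $\cN$ as sets. Moreover $\sum_{n\in\cN}n^{-s}\asymp(s-1)^{-1}$ for $1<s\le2$, so the Euler product gives
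\begin{equation}\label{eq:mertens}
\sum_{p\in\cP}p^{-s}=\log\frac1{s-1}+O(1),\qquad 1<s\le2 .
\end{equation}

Let $\lambda$ be algebraic, with conjugates $\lambda_i$ and with leading coefficient $a_0>0$ in its minimal polynomial over $\Z$. Its \emph{Mahler measure} is
$$M(\lambda)=a_0\prod_i\max\{1,|\lambda_i|\}=\prod_w\max\{1,|\lambda|_w\}.$$
Here $w$ runs over the places of $\Q(\lambda)$, and $|\lambda|_w$ is the factor by which $\lambda$ scales Haar measure on the completion. We have $M(\lambda^j)=M(\lambda)^j$ whenever $j\ge1$ and $\Q(\lambda^j)=\Q(\lambda)$. For transcendental $\lambda$ we put $M(\lambda)=\infty$.

Let $E(X,Y)$ be the number of solutions of $x-y=x'-y'$ with $x,x'\in X$ and $y,y'\in Y$. We use four classical facts on finite non-empty sets of reals; see \cite{tv}, and \cite{ruzsa94} for the last one.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} (Ruzsa) $|X-Y|\,|Z|\le|X-Z|\,|Z-Y|$.
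\item\label{A2} (Balog-Szemer\'edi-Gowers) If $E(X,X)\ge|X|^3/K$, there is $A\subseteq X$ with $|A|\gg_K|X|$ and $|A-A|\ll_K|A|$.
\item\label{A3} (Pl\"unnecke-Ruzsa) If $|A-A|\le K|A|$, then $|4A-4A|\le K^8|A|$.
\item\label{A4} (Freiman-Ruzsa) If $|A-A|\le K|A|$ and $|A|$ is sufficiently large in terms of $K$ and $m$, then $2A-2A$ contains $\{j\theta:j\in\Z,\ |j|\le m\}$ for some $\theta\neq0$.
\end{enumerate}

\subsection{The hypotheses on the integers}

We consider two kinds of additive structure.
\begin{enumerate}[label=(H.\arabic*)]
\item\label{H1} The gaps $n_{j+1}-n_j$ take only finitely many values.
\item\label{H2} There are real numbers $\xi_1,\dots,\xi_d$, linearly independent over $\Q$, and a non-empty open set $U\subseteq\T^d$ such that
$$\liminf_{x\to\infty}\frac1x\,\#\{n\in\cN: n\le x,\ (\xi_1n,\dots,\xi_dn)\in U\}=0 .$$
\end{enumerate}
Hypothesis \ref{H1} says that $\cN$ is of finite type in the sense of \cite{lagarias2}. Hypothesis \ref{H2} is the failure of Kronecker's theorem along $\cN$. It holds whenever $\cN$ is not dense in the Bohr compactification of $\R$, for example if $\xi\cdot\cN$ is not dense modulo $1$ for a single $\xi\ne0$. This covers the case of a periodic remainder.

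\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $\cP$ be a Beurling system satisfying \eqref{eq:D} and at least one of \ref{H1} and \ref{H2}. Then
\begin{enumerate}[label=$(\alph*)$]
\item the sets $\cP\setminus\bP$ and $\bP\setminus\cP$ are thin;
\item there are positive integers $m,b_1,\dots,b_J$ such that $\cN\subseteq\bigcup_{j\le J}b_j^{1/m}\cdot\Z$.
\end{enumerate}
Conversely, $(b)$ implies \ref{H2}.
\end{theorem}

For bounded remainders we have the following complement, which assumes neither hypothesis.

\begin{theorem}\label{th:dep}
If $N(x)=ax+O(1)$ with $a>0$, then every subset of $\cP$ that is algebraically independent over $\Q$ is thin. In particular, the generalized integers are linearly dependent over $\Q$.
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

Both hypotheses will be reduced to the following property.
\begin{enumerate}[label=(P)]
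\item\label{P} There are a number field $F\subseteq\R$ and an integer $m\ge1$ such that $\cN$ meets only finitely many cosets of $F^*$ in $\R^*$ and, for every $g\in\cN$, the number $g^m$ is an algebraic integer of $F$ with $|\tau(g^m)|\le1$ for each embedding $\tau\neq\mathrm{id}$ of $F$.
\end{enumerate}

We begin with \ref{H2}. Since $\cN$ is a semigroup, one congruence restriction produces a large Fourier coefficient for every $g\in\cN$. So the generalized integers reappear as frequencies, where they are subject to Bessel's inequality.

\begin{lemma}\label{lem:diff}
Assume \ref{H2}. There are an integer $k\ge2$ and a set $B\subseteq\R$ with $|B\cap[-T,T]|\ll T$ for $T\ge1$ such that, for any $g_1,\dots,g_k\in\cN$, we have $g_s-g_t\in B$ for some $s<t$.
\end{lemma}

\begin{proof}
Let $V(x)$ be the counting function in \ref{H2}, and let $x_j\to\infty$ with $V(x_j)=o(x_j)$. Choose $y_j\to\infty$ with $y_j=o(x_j)$ and $V(x_j)=o(y_j)$. Taking limits along a fixed non-principal ultrafilter, put
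$$\bE f(n)=\lim_j\frac1{N(y_j)}\sum_{n\le y_j}f(n),\qquad c(\eta)=\bE\,e(\eta n).$$

Some continuous real function on $\T^d$ has mean zero and equals $2$ outside $U$. A Fej\'er mean of it yields a real trigonometric polynomial $f(x)=\sum_{\xi\in\Xi}a_\xi e(\xi x)$, with $0\notin\Xi$, such that $f(n)\ge1$ unless $n$ is counted by $V$. For fixed $g\in\cN$ we have $V(gy_j)=o(y_j)$, and therefore $\bE f(gn)\ge1$. With $\varepsilon=1/\sum|a_\xi|$ we conclude that
\begin{equation}\label{eq:peak}
\text{for every }g\in\cN\text{ there is }\xi\in\Xi\text{ with }|c(\xi g)|\ge\varepsilon .
\end{equation}

Next, take finitely many distinct $\eta_i\in[\eta_0-1,\eta_0+1]$. Put $\Sigma=\sum|c(\eta_i)|^2$ and $P(t)=\sum\overline{c(\eta_i)}\,e((\eta_i-\eta_0)t)$. We have $|P(n)|^2\le2\int_n^{n+1}(|P|^2+|P'|^2)$, so \eqref{eq:D} gives
$$\Sigma^2=|\bE\, P(n)e(\eta_0n)|^2\le\bE|P(n)|^2\ll\lim_{y\to\infty}\frac1y\int_0^y(|P|^2+|P'|^2)\ll\Sigma .$$
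Thus $\Sigma\ll1$, uniformly in $\eta_0$. The set $B_0=\{\eta:|c(\eta)|\ge\varepsilon^2/2\}$ therefore has $O(T)$ elements in $[-T,T]$. It is symmetric and contains $0$.

Let $L=\lceil2/\varepsilon^2\rceil$ and suppose that $|c(\eta_i)|\ge\varepsilon$ for $1\le i\le L$. For suitable unimodular $u_i$,
$$L^2\varepsilon^2\le\Big|\bE\sum_iu_ie(\eta_in)\Big|^2\le L+\sum_{i\ne j}|c(\eta_i-\eta_j)| .$$
Hence $\eta_i-\eta_j\in B_0$ for some $i\neq j$. By \eqref{eq:peak} and the pigeonhole principle, we may take $k=L|\Xi|$ and $B=\bigcup_{\xi\in\Xi}\xi^{-1}\cdot B_0$.
\end{proof}

The next lemma is the easy half of the algebraic Yuzvinski formula \cite{gv}. We include the short proof.

\begin{lemma}\label{lem:growth}
For real $\lambda>1$, let $W_{n,m}$ be the set of sums $\sum_{i=0}^nj_i\lambda^i$ with integers $|j_i|\le m$. Then
$$\sup_m\ \limsup_{n\to\infty}|W_{n,m}|^{1/n}\ge M(\lambda).$$
\end{lemma}

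\begin{proof}
This is clear for transcendental $\lambda$. Otherwise let $K=\Q(\lambda)$ have degree $d$, and let $K_+$ be the product of the completions at the places with $|\lambda|_w>1$. Multiplication by $\lambda$ scales Haar measure on $K_+$ by $M(\lambda)$. Let $O$ be a compact neighborhood of $0$ in $K_+$. Since $K$ is dense in $K_+$, there is a finite set $Y\subseteq K$ with $\lambda\cdot O\subseteq Y+O$. By induction $\lambda^n\cdot O\subseteq Y_n+O$, where $Y_n=Y+\lambda\cdot Y+\dots+\lambda^{n-1}\cdot Y$. Comparing measures gives $|Y_n|\ge M(\lambda)^n$. Finally, $b\cdot Y\subseteq W_{d-1,m}$ for some positive integers $b$ and $m$, and then $b\cdot Y_n\subseteq W_{n+d,dm}$.
\end{proof}

\begin{lemma}\label{lem:mahler}
Assume \ref{H2}, and let $k$ be as in Lemma \ref{lem:diff}. There is a constant $C_0$ such that, whenever $g_1<\dots<g_k$ belong to $\cN$,
\begin{equation}\label{eq:K}
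M(g_t/g_s)\le C_0\,g_t\quad\text{for some }s<t .
\end{equation}
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_k$ be finite non-empty subsets of $\cN$. By Lemma \ref{lem:diff}, there are $s<t$ such that a proportion at least $k^{-2}$ of the pairs in $A_s\times A_t$ have their difference in $B$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:energy}
E(A_s,A_t)\gg\frac{|A_s|^2|A_t|^2}{\max(A_s\cup A_t)} .
\end{equation}
First take all $A_i$ equal to $\cN\cap[1,x]$. By \ref{A2} and \ref{A3}, there is $A\subseteq\cN\cap[1,x]$ such that $|A|\gg x$ and $D=A-A$ satisfies $|4D|\ll x$.

Now take $A_i=g_i\cdot A$ in \eqref{eq:energy}. One pair $s<t$ serves for arbitrarily large $x$. Fix it, and put $\lambda=g_t/g_s$ and $Z=D\cap\lambda\cdot D$. Then
$$|A|^2|Z|\ge E(g_s\cdot A,g_t\cdot A)\gg\frac{|A|^4}{g_tx}.$$
Hence $|4D|/|Z|\le C_0g_t$, with $C_0$ independent of $x$ and of the $g_i$.

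Put $S_0=3D$, and for $n\ge1$ put
$$X_n=2D+\lambda\cdot2D+\dots+\lambda^{n-1}\cdot2D,\qquad S_n=X_n+\lambda^n\cdot3D .$$
All these sets are symmetric. We have $X_n-\lambda^{n-1}\cdot Z\subseteq S_{n-1}$ and $\lambda^{n-1}\cdot Z-\lambda^n\cdot3D\subseteq\lambda^n\cdot4D$. So \ref{A1} gives $|S_n|\,|Z|\le|S_{n-1}|\,|4D|$, whence $|S_n|\le|3D|(C_0g_t)^n$.

Given $m$, choose $x$ so large that \ref{A4} applies to $A$. Then $S_n$ contains a dilate of $W_{n,m}$ for every $n$, so $\limsup_n|W_{n,m}|^{1/n}\le C_0g_t$. As $m$ is arbitrary, Lemma \ref{lem:growth} yields \eqref{eq:K}.
\end{proof}

The constant $C_0$ disappears when \eqref{eq:K} is applied to high powers.

\begin{lemma}\label{lem:H2}
Hypothesis \ref{H2} implies \ref{P}.
\end{lemma}

\begin{proof}
Let $g\in\cN$, $g>1$. Applying \eqref{eq:K} to powers of $g$ shows that $g$ is algebraic. Let $\gamma$ be a positive power of $g$ of least degree. Then $\Q(\gamma^j)=\Q(\gamma)$ and $M(\gamma^j)=M(\gamma)^j$ for all $j\ge1$. We apply \eqref{eq:K} to $g_i=\gamma^{L^i}$, with $L\ge2$ an integer. For some $t\ge2$ we obtain
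$$M(\gamma)^{(1-1/L)L^t}\le C_0\gamma^{L^t}.$$
Letting $L\to\infty$ gives $M(\gamma)\le\gamma$. So $\gamma$ is an algebraic integer whose other conjugates lie in the closed unit disc.

Consequently, each $\sigma\in\Gal(\overline\Q/\Q)$ is of exactly one of two types. Either $\sigma$ fixes $\gamma$, and then $\sigma g/g$ is a root of unity, or $|\sigma g|\le1$. The type does not depend on $g$. Indeed, if $\sigma g/g$ is a root of unity and $h\in\cN$, then $|\sigma(g^ih)|>1$ for large $i$. Thus $\sigma(g^ih)/(g^ih)$ is a root of unity, and so is $\sigma h/h$. It follows that the field $F=\Q(\gamma)$ does not depend on $g$.

Every element of $\cN$ has a power in $F$, so the image of $\cN$ in $\R^*/F^*$ is a group. Suppose that it has at least $k$ elements. Choose $g_1<\dots<g_k$ in distinct cosets. After multiplying them by powers of $\gamma$, we may assume that $g_t>C_0g_s^2$ for all $s<t$. The number $\lambda=g_t/g_s$ is not in $F$ but has a power in $F$. It therefore has a second conjugate of modulus $\lambda$, and $M(\lambda)\ge\lambda^2>C_0g_t$. This contradicts \eqref{eq:K}. So the group is finite, and \ref{P} holds with $m$ equal to its order.
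\end{proof}

\begin{lemma}\label{lem:H1}
Hypothesis \ref{H1} implies \ref{P}.
\end{lemma}

\begin{proof}
The additive group generated by $\cN$ is a ring, and it is generated by $1$ and the finitely many gaps. So $\cN$ consists of algebraic integers of one number field, whose Galois closure we denote by $K$. Let $R\ge1$ bound the gaps. Fix $\sigma\in\Gal(K/\Q)$ and put
$$\Omega(L)=\sup\{|\sigma(n-n')|: n,n'\in\cN,\ |n-n'|\le L\},\qquad L\ge R .$$
This function is finite, positive and non-decreasing, and $\Omega(L+R)\le\Omega(L)+\Omega(2R)$.

Let $p\in\cP$. Clearly $\Omega(pL)\ge|\sigma p|\,\Omega(L)$. On the other hand, each interval $(n,n+pR]$ contains an element of $p\cdot\cN$, so
$$\Omega(pL)\le|\sigma p|\,\Omega(L+R)+2\Omega(pR)\le|\sigma p|\,\Omega(L)+O_p(1).$$
Iterating both inequalities, we find
$$\lim_{L\to\infty}\frac{\log\Omega(L)}{\log L}=\frac{\log\max\{1,|\sigma p|\}}{\log p}.$$
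The left side does not involve $p$. Hence either $|\sigma p|\le1$ for all $p$, or there is $\beta>0$ with $|\sigma p|=p^\beta$ for all $p$.

Consider the second case. The six exponentials theorem \cite{langT} implies that $\beta$ is rational as soon as $x^\beta$ is algebraic for three multiplicatively independent positive algebraic numbers $x$. So $\beta\in\Q$. Taking norms in $\sigma p\cdot\overline{\sigma p}=p^{2\beta}$ gives $|\Nm p|=|\Nm p|^{\beta}$. The unit group of $K$ has finite rank, so some $p$ is not a unit, and $\beta=1$.

Let $\ell(x)=(\log|x|_w)_w$, where $w$ runs over all places of $K$. The vectors $\ell(\sigma p)$, $\ell(\overline{\sigma p})$ and $\ell(p)$ are permutations of each other, so they have the same Euclidean norm. The third is the mean of the first two, so all three coincide. By Kronecker's theorem on numbers of height zero, $\sigma p/p$ is a root of unity.

Let $m$ be the number of roots of unity in $K$, and let $F$ be generated by the numbers $p^m$. The automorphisms in the second case are exactly those in $\Gal(K/F)$. The coset $gF^*$ is determined by the roots of unity $\sigma g/g$ with $\sigma\in\Gal(K/F)$, so only finitely many cosets occur. This proves \ref{P}.
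\end{proof}

It remains to identify the field. Since $\cN$ is free and has positive density, it must use almost every prime ideal of $F$. This leaves no room for the other conjugates to be small.

\begin{lemma}\label{lem:field}
If \ref{P} holds, then $F=\Q$ and $\bP\setminus\cP$ is thin.
\end{lemma}

\begin{proof}
As $\cN$ meets finitely many cosets of $F^*$, there is a finite set $S$ of prime ideals of $F$ such that $m$ divides $\ord_\fp(g^m)$ for all $g\in\cN$ and $\fp\notin S$. The $S$-units have finite rank and $\cP$ is multiplicatively independent. So, after removing finitely many primes, we obtain a set $\cP'\subseteq\cP$ for which the vectors $(\ord_\fp(p^m))_{\fp\notin S}$ are linearly independent.

The supports of any $j$ of these vectors together contain at least $j$ prime ideals. Hall's marriage theorem for infinite families of finite sets \cite{hall} gives an injection $p\mapsto\fp(p)$ on $\cP'$ such that $\fp(p)^m$ divides $p^m$. Therefore
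\begin{equation}\label{eq:norm}
(\Nm\fp(p))^m\le|\Nm(p^m)|=p^m\prod_{\tau\ne\mathrm{id}}|\tau(p^m)|\le p^m .
\end{equation}
By \eqref{eq:mertens} and its analogue for prime ideals,
$$\sum_{p\in\cP'}\big((\Nm\fp(p))^{-s}-p^{-s}\big)+\sum_{\fp\notin\fp(\cP')}(\Nm\fp)^{-s}=O(1),\qquad1<s\le2 .$$
All terms are non-negative, so both sums converge at $s=1$ by Fatou's lemma.

Let $\varepsilon>0$ satisfy $(1-\varepsilon)^m>1/2$. We see that every prime ideal outside a thin set has the form $\fp=\fp(p)$ with $\Nm\fp\ge(1-\varepsilon)p$. For these ideals \eqref{eq:norm} forces
\begin{equation}\label{eq:near}
(p^m)=\fp^m,\qquad(1-\varepsilon)^m\le|\tau(p^m)|\le1\quad\text{for all }\tau\ne\mathrm{id}.
\end{equation}

Suppose that $F\ne\Q$. Then $F$ has archimedean places $w_1,\dots,w_r$, with $r\ge1$, besides the identity. The vectors $(\log|u|_{w_i})_{i\le r}$, with $u$ a unit, form a full lattice in $\R^r$. For a non-zero $t$ in the dual lattice, the formula
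$$\chi((\alpha))=e\Big(\sum_{i\le r}t_i\log|\alpha|_{w_i}\Big)$$
defines a character of the principal ideals. We extend it to a Hecke character $\chi$. By weak approximation $\chi^m$ is non-trivial, so $L(s,\chi^m)$ is holomorphic at $s=1$ \cite{langA}. But if $\varepsilon$ is small, \eqref{eq:near} gives $\Re\chi^m(\fp)\ge1/2$ outside a thin set. Then $\log|L(s,\chi^m)|\to\infty$ as $s\to1^+$, a contradiction.

Thus $F=\Q$. Now \eqref{eq:near} says that every rational prime outside a thin set belongs to $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{lem:H2}, \ref{lem:H1} and \ref{lem:field}, property \ref{P} holds with $F=\Q$, and $\bP\setminus\cP$ is thin. Comparing \eqref{eq:mertens} for $\cP$ and for $\bP$ shows that $\cP\setminus\bP$ is thin as well. Each coset of $\Q^*$ that meets $\cN$ contains a number $b^{1/m}$, where $b$ is a positive integer free of $m$-th powers. If $g=b^{1/m}\alpha$ with $\alpha\in\Q$, then $g^m\in\Z$ implies $\alpha\in\Z$. This proves $(b)$.

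Conversely, assume $(b)$, and let $\xi_1,\dots,\xi_d$ be a basis of the additive group generated by the numbers $b_j^{-1/m}$. The points $(\xi_1n,\dots,\xi_dn)$ lie in finitely many proper closed subgroups of $\T^d$, so \ref{H2} holds.
\end{proof}

\section{Proof of Theorem \ref{th:dep}}\label{sec:dep}

The idea is as follows. If the remainder is bounded, then the phase $ax/d$ modulo $1$ can be read off from the points of $d\cdot\cN$ near $x$. For linearly independent numbers $1/d$, these phases vary independently. But the sets $d\cdot\cN$ share most of their points, and so they carry too little information.

Let $\Delta(y)=N(y)-ay$ for $y\ge0$, and let $\Delta(y)=0$ for $y<0$. For bounded measurable $f$, put
$$\bM f=\lim_j\frac1{\log j}\int_1^jf(x)\frac{\dif x}x,$$
with the limit along a non-principal ultrafilter. This mean is invariant under translations and dilations. Fix $\eta=1/100$.

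\begin{lemma}\label{lem:phase}
There is $H\ge1$ such that the function $S(y)=\sum_{y<n\le y+H}(n-y)/H$ satisfies
$$\bM\,\|at+S(x+t)-S(x)\|\le\eta\quad\text{for all }t\ge0 .$$
\end{lemma}

\begin{proof}
We have $\int_1^j|\Delta(x+h)-\Delta(x)|^2\dif x/x\ll|h|\log j$ for $|h|\le1$ and $j\ge2$. So the averages that define $\bM[\Delta(x+h)\Delta(x)]$ are equicontinuous in $h$. Their limit is locally uniform, continuous and positive definite. By Bochner's theorem it is the Fourier transform of a finite positive measure $\nu$. For $\Delta_H(y)=H^{-1}\int_0^H\Delta(y+h)\dif h$ we obtain
$$\bM|\Delta_H(x+t)-\Delta_H(x)|^2\le4\int_{\xi\ne0}\Big(\frac{\sin\pi H\xi}{\pi H\xi}\Big)^2\dif\nu(\xi).$$
The right side is at most $\eta^2$ for large $H$. The lemma follows because $\Delta_H(y)=N(y+H)-S(y)-ay-aH/2$ and $N(y+H)$ is an integer.
\end{proof}

Suppose now that some algebraically independent subset of $\cP$ is not thin, and fix an element $q_0$ of it. This set has finite subsets $Q\ni q_0$ for which $\delta=\prod_{q\in Q}(1-1/q)$ is arbitrarily small. Implicit constants below may depend on $q_0$ and $H$, but not on $Q$.

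Let $G$ be the group and $G_+$ the semigroup (with $1$) generated by $Q$. Let $\cN^*$ be the set of generalized integers without prime factors in $Q$. By inclusion and exclusion, its counting function differs from $a\delta y$ by a bounded function. So for $g>0$ and every half-open bounded interval $I$,
\begin{equation}\label{eq:mean}
\bM\,\#\big(g\cdot\cN^*\cap(x+I)\big)=a\delta|I|/g .
\end{equation}
For $d>0$, the set $d\cdot\cN$ is the disjoint union of the sets $du\cdot\cN^*$ with $u\in G_+$. Choose a finite $\cU\subseteq G_+$ such that $aH(1-\delta\sum_{u\in\cU}1/u)\le\eta$. By \eqref{eq:mean}, the mean number of points of $d\cdot\cN$ in $(x,x+Hd]$ that have $u\notin\cU$ is at most $\eta$.

Let $\cD$ consist of those $d\in G\cap[1,q_0)$ whose exponents at the primes of $Q\setminus\{q_0\}$ lie in $[0,J)$. Each choice of these exponents gives exactly one element of $G$ in each interval $[q_0^i,q_0^{i+1})$. Hence $|\cD|=J^{|Q|-1}$. If $J$ is large enough, the set $\cG=\{du:d\in\cD,\ u\in\cU\}$ has at most $2|\cD|$ elements in each such interval. Thus
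\begin{equation}\label{eq:G}
\sum_{g\in\cG}\frac{1+\log g}g\ll|\cD| .
\end{equation}
We give $\T^{\cD}$ the metric $\dist(z,z')=|\cD|^{-1}\sum_d\|z_d-z'_d\|$, and we put $\mathbf S(x)=(S(x/d))_{d\in\cD}\in\T^{\cD}$.

\begin{lemma}\label{lem:cover}
If $\delta$ is sufficiently small, there is a set $\cZ\subseteq\T^{\cD}$ with $|\cZ|\le\exp(2\sqrt\delta\,|\cD|)$ and $\bM\dist(\mathbf S(x),\cZ)\le3\eta$.
\end{lemma}

\begin{proof}
For $d\in\cD$ we have
$$S(x/d)\equiv\sum_{v\in d\cdot\cN\cap(x,x+q_0H]}\min\Big\{\frac{v-x}{Hd},1\Big\}\pmod1,$$
and this sum has $O(1)$ terms. Split $(0,q_0H]$ into $b$ equal half-open intervals $I_1,\dots,I_b$ with right endpoints $t_i$. We choose $b\ll1$ so large that rounding each $v-x$ up to the next $t_i$ changes the sum by at most $\eta$.

The \emph{pattern} at $x$ is the family of integers $k_{g,i}=\#(g\cdot\cN^*\cap(x+I_i))$, where $g\in\cG$ and $i\le b$. To any family $(k_{g,i})$ of non-negative integers we attach the point $z\in\T^{\cD}$ given by
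$$z_d=\sum_{u\in\cU}\sum_{i\le b}k_{du,i}\min\Big\{\frac{t_i}{Hd},1\Big\}.$$
If $z(x)$ is attached to the pattern at $x$, then $\bM\dist(\mathbf S(x),z(x))\le2\eta$, by the choice of $b$ and $\cU$.

Define the \emph{cost} of a family as $\sum k_{g,i}\log(g/\delta)$. By \eqref{eq:mean} and \eqref{eq:G}, the mean cost of the pattern is $O(\delta\log(1/\delta)|\cD|)$. So, for small $\delta$, the indicator function of the set of $x$ where the cost exceeds $\sqrt\delta\,|\cD|$ has mean at most $\eta$. The number of families of cost at most $\sqrt\delta\,|\cD|$ does not exceed
$$\exp(\sqrt\delta\,|\cD|)\prod_{g\in\cG}(1-\delta/g)^{-b}\le\exp\big(\sqrt\delta\,|\cD|+O(\delta|\cD|)\big).$$
We let $\cZ$ be the set of points attached to these families.
\end{proof}

Put $\mathbf a=(a/d)_{d\in\cD}$. Lemma \ref{lem:phase} and the dilation invariance of $\bM$ give $\bM\dist(t\mathbf a,\mathbf S(x)-\mathbf S(x+t))\le\eta$. Together with Lemma \ref{lem:cover}, this shows that
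$$\dist(t\mathbf a,\cZ-\cZ)\le7\eta<1/8\quad\text{for every }t\ge0 .$$
The numbers $1/d$ are distinct monomials in algebraically independent numbers, so they are linearly independent over $\Q$. By Kronecker's theorem the points $t\mathbf a$ are dense in $\T^{\cD}$. Hence $\T^{\cD}$ is covered by $\exp(4\sqrt\delta\,|\cD|)$ balls of radius $1/8$.

For $z$ uniformly distributed in $\T$, the variable $\|z\|$ lies in $[0,1/2]$ and has mean $1/4$. By Hoeffding's inequality, each of these balls has measure at most $\exp(-|\cD|/8)$. For small $\delta$ this is a contradiction, which proves the first assertion of Theorem \ref{th:dep}. The second follows because $\cP$ is not thin. \qed

\section{Corollaries}\label{sec:cor}

We first turn to Lagarias's problem. Ruzsa \cite[Theorem 1]{ruzsa} proved the following. If $P\subseteq\bP$ has thin complement in $\bP$ and $\alpha>1$ is not an integer, then the system $P\cup\{\alpha\}$ has $\liminf(n_{j+1}-n_j)=0$. Combining this with Theorem \ref{th:main}$(a)$ gives the next statement.

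\begin{corollary}\label{cor:sep}
Suppose that $N(x)\gg x$ and $\liminf(n_{j+1}-n_j)>0$. If \ref{H1} or \ref{H2} holds, then $\cN\subseteq\Z$.
\end{corollary}

Delone systems inside $\Z$ plainly satisfy both hypotheses. So the Delone systems satisfying \ref{H1} or \ref{H2} are exactly those classified by Lagarias \cite{lagarias}. Their primes are all but finitely many rational primes, together with finitely many composite integers.

For bounded remainders we can give a complete list.

\begin{theorem}\label{th:bounded}
Let $N(x)=ax+O(1)$ with $a>0$. The following are equivalent.
\begin{enumerate}[label=$(\alph*)$]
\item Hypothesis \ref{H2} holds.
\item The sets $\cP\setminus\bP$ and $\bP\setminus\cP$ are thin.
\item $\cP$ is obtained from $\bP$ by deleting finitely many primes and replacing finitely many others $\ell$ by a root $\ell^{1/k}$, where $k=k(\ell)\ge2$.
\end{enumerate}
Every system as in $(c)$ has a bounded remainder, and only $\cP=\bP$ has $a=1$.
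\end{theorem}

\begin{proof}
Theorem \ref{th:main} shows that $(c)$ implies $(a)$ and that $(a)$ implies $(b)$. Assume $(b)$, and write $P_-=\bP\setminus\cP$ and $P_+=\cP\setminus\bP$. The zeta function of $\cP$ is the Riemann zeta function times
$$D(s)=\prod_{\ell\in P_-}(1-\ell^{-s})\prod_{q\in P_+}(1-q^{-s})^{-1}=\sum_dc_dd^{-s}.$$
Here $c_d\in\Z$, only finitely many $d$ in any bounded interval have $c_d\neq0$, and $\sum|c_d|/d<\infty$. By dominated convergence, for real $u>0$,
$$C(u):=\lim_{x\to\infty}\frac1x\sum_{n\le x}e(n/u)=\sum_{d\in u\cdot\Z}\frac{c_d}d .$$
Integration by parts shows that the mean value of $(N(y)-ay)e(y/u)$ is $-uC(u)/(2\pi i)$. Put $w(u)=uC(u)$. Bessel's inequality gives $\sum_{u>0}|w(u)|^2<\infty$.

Let $\Pi_z$ be the product of the rational primes up to $z$, and let $\mu$ be the M\"obius function. Then $\sum_{j\mid\Pi_z}\mu(j)C(ju)\to c_u/u$ as $z\to\infty$. Consequently
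$$|c_u|\le\sum_{j\ge1}\frac{|w(ju)|}j\ll\Big(\sum_{v\ge u}|w(v)|^2\Big)^{1/2}\to0,\qquad u\to\infty .$$
Since the $c_u$ are integers, $D$ is a finite sum.

The coefficients of $\log D$ are therefore supported in a finitely generated group $\Gamma$. For $q\in P_+\cup P_-$, the set $q^{\Q}$ contains at most one element of $P_+$ and at most one of $P_-$. The smaller of these has coefficient $\pm1$ in $\log D$. So $q$ has a power in $\Gamma$, and by multiplicative independence $P_+$ and $P_-$ are finite.

For $q\in P_+$, evaluate the identity $D(s)\prod_{P_+}(1-q^{-s})=\prod_{P_-}(1-\ell^{-s})$ at $s=2\pi i/\log q$. We find that $\ell=q^k$ for some $\ell\in P_-$ and some integer $k\ge2$. Different $q$ give different $\ell$, so $(c)$ holds.

For a system as in $(c)$, the function $D$ is a finite product of factors $1-\ell^{-s}$ and $1+q^{-s}+\dots+q^{-(k-1)s}$. Hence $N(x)=\sum c_d\lfloor x/d\rfloor=D(1)x+O(1)$. If some root $q$ occurs, an automorphism of $\overline\Q$ that moves $q$ strictly decreases the modulus of $D(1)$, so $D(1)$ is irrational. If no root occurs, then $D(1)<1$ unless $\cP=\bP$.
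\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sample}]
Put $\Delta_b(x)=N(x)-ax-b$, and choose $c\in(1/2,1)$ with $|\Delta_b(x)|\le c$ for large $x$. The function $\Delta_b$ jumps by at least $1$ at each $n\in\cN$, so $1-c\le\Delta_b(n)\le c$ for large $n$. This interval has length less than $1$, and $an\equiv-b-\Delta_b(n)\pmod 1$. So the numbers $an$ eventually avoid an arc of $\T$, and \ref{H2} holds.

For large consecutive $n<n'$ we also have $c\ge\Delta_b(n')\ge2-c-a(n'-n)$. The gaps are therefore bounded below, and $\cN\subseteq\Z$ by Corollary \ref{cor:sep}. Theorem \ref{th:bounded} completes the proof.
\end{proof}

\begin{example}\label{ex}
Replace the prime $2$ by $\sqrt2$. Then $N(x)=\lfloor x\rfloor+\lfloor x/\sqrt2\rfloor$, and $|N(x)-ax+1|\le1$ with $a=1+1/\sqrt2$. So the constant in \eqref{eq:threshold} is best possible, and the roots in Theorem \ref{th:main} do occur.

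The condition $N(x)\gg x$ cannot be dropped from Theorem \ref{th:main}. In the spirit of \cite[Theorem 6]{ruzsa}, choose for each prime ideal of $\Z[\sqrt2]$ a positive generator $p$ whose conjugate satisfies $(\sqrt2-1)/4<|p'|\le1/4$. The resulting system has $\pi(x)\asymp x/\log x$, and its gaps are bounded below. Since $n+n'\in\Z$ for the conjugate $n'$ of any $n\in\cN$, we have $\|n\|\le1/4$, so \ref{H2} holds. Yet the system contains no rational prime.
\end{example}

\begin{remark}\label{rem:open}
Consider a Delone system not contained in $\Z$, or a system with bounded remainder that is not listed in Theorem \ref{th:bounded}. If such a system exists, it has infinitely many different gaps, and it meets every non-empty Bohr open set with positive lower density. In the bounded remainder case, its primes must nevertheless satisfy the algebraic relations of Theorem \ref{th:dep}. We cannot exclude this possibility. The first case of Beurling's problem that remains open is $|N(x)-x|\le1$.
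\end{remark}

\end{document}
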